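\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\newcommand{\oX}{\overline{\mathbf{X}}}
\newcommand{\tH}{\widetilde{\mathbf{H}}}
\newcommand{\fB}{\boldsymbol{\mathcal{B}}}
\newcommand{\fH}{\boldsymbol{\mathcal{H}}}
\newcommand{\fX}{\boldsymbol{\mathcal{X}}}
\newcommand{\fY}{\boldsymbol{\mathcal{Y}}}
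\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\tPhi}{\widetilde{\boldsymbol{\Phi}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dn}{\mathcal{D}_n}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Derivation of the Free Deterministic Equivalent for the MIMO Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short proof is given of the deterministic equivalent obtained by Lu, Gao and Xiao for the multiple-input multiple-output (MIMO) multiple access channel (MAC) with distributed antennas and jointly correlated Rician fading. The channel and its free counterpart are both expressed through $n\times n$ matrices $\ba$ and $\ba^*$ of annihilation and creation operators. The free model satisfies $\ba\bC\ba^*=\eta(\bC)$, where $\eta$ is the correlation map of the channel. By the Cauchy--Schwarz inequality, the Gaussian model satisfies the same identity up to $O(1/n)$. Used to shorten products, the identity gives asymptotic freeness. Used to compute Schur complements, it gives in one step the fixed point equations, the uniqueness of their solution and the convergence of their iteration. The Shannon transform then follows by one differentiation. The proof needs no genus expansion, cumulants, concentration inequality, stability analysis or fixed point theorem.
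\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} ergodic mutual information of a large multiple-input multiple-output (MIMO) channel is usually evaluated through a deterministic equivalent, that is, through equations which involve only the channel statistics. In \cite{LGX}, Lu \textit{et al.} found such equations for a multiple access channel (MAC) whose base station has distributed antenna sets and whose links undergo jointly correlated Rician fading. Their main result has three parts. The channel is asymptotically equivalent to a free model \cite[Theorem 1]{LGX}. The Cauchy transform of that model is the unique solution of a fixed point system and can be computed by iteration \cite[Theorem 2]{LGX}. The Shannon transform is an explicit function of this solution \cite[Theorem 3]{LGX}. Our aim is to prove all three parts by elementary means. The earlier approaches closest to this problem form three groups.

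The first is the free deterministic equivalent method of Speicher and Vargas \cite{SV}, which is followed in \cite{LGX}. There, moments are compared through the Wick formula and the genus expansion. The equations are derived from five theorems on R-cyclic matrices and amalgamated cumulants \cite{NSS1,NSS2}, together with the operator-valued R-transform. Uniqueness and convergence come from the Earle--Hamilton theorem, as in Helton \textit{et al.} \cite{HRS}.

The second is the Gaussian method. It derives an approximate equation for the expected resolvent, bounds the fluctuations, and then proves that the equation is solvable and stable. Haagerup and Thorbj{\o}rnsen \cite{HT} developed it for block matrices, and Bigot and Male \cite{BM} adapted it to deformed matrices with a variance profile. Zhuang \textit{et al.} \cite{ZTZXS} recently applied it to generally correlated Rayleigh channels. Bandeira \textit{et al.} \cite{BBvH} avoid the stability analysis by interpolating between the Gaussian and free models. Combining their comparison with \cite{Lehner} and \cite{HRS} is the shortest route by citation that we know. The proofs behind this route require an auxiliary dimension tending to infinity, Voiculescu's asymptotic freeness theorem, an inequality for crossings, and again the Earle--Hamilton theorem.

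The third group works with creation and annihilation operators, and our tools come from it. The idea that matrices of bosonic creation operators behave asymptotically like free ones, and that this explains freeness over the diagonal, is due to Shlyakhtenko \cite{Sh96,Sh97}. Bandeira \textit{et al.} \cite{BKNPW} recently used these operators, in the form of differential operators on polynomials, to prove matrix concentration inequalities. Our Lemma~\ref{lm:key} belongs to this line of work, and we claim no priority for an estimate of its type. Lehner \cite{Lehner} used Fock space to analyze free operators with matrix coefficients. Anshelevich and Williams \cite{AW} expanded operator-valued Cauchy transforms in continued fractions and proved convergence near infinity.

In this paper, we reduce the whole result to the identity in Lemma~\ref{lm:key}. The main simplification is the following observation. The $t$-th iterate of the fixed point system, from any admissible initial value, is a corner of the resolvent of the free model truncated at depth $t$. The initial value enters only as a boundary condition at that depth, and it is forgotten because a square summable sequence tends to zero. This is a matrix version of the classical limit point argument for Jacobi matrices \cite{Akhiezer}. It replaces both the free probability calculus and the fixed point theorem. The only fact quoted from free probability is the standard realization of free (semi)circular elements, which serves to identify our free model with that of \cite{LGX}.

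Section II sets up the two models and the problem. Section III states the results. Section IV contains two examples that clarify their relation to \cite{LGX}, and Section V concludes. The proofs are in Appendices A to E.

\textit{Notations:} We write $(\cdot)^H$ for the conjugate transpose, $(\cdot)^*$ for the adjoint of an operator, $\odot$ for the entrywise product and $\tr$ for the unnormalized trace. The norm of a matrix or an operator is the operator norm, and $\Im(\bT)=(\bT-\bT^H)/(2\iu)$. Inner products are linear in the second argument. The algebras of all and of diagonal $n\times n$ complex matrices are $\mathcal{M}_n$ and $\Dn$. We embed $\Dn$ isometrically in $L^\infty[0,1]$ as step functions.

\section{Preliminaries and Problem Formulation}

\subsection{Channel Model}
There are $L$ antenna sets of sizes $N_l$ and $K$ users with $M_k$ antennas. Put $N=\sum_lN_l$, $M=\sum_kM_k$ and $n=N+M$. The $N\times M$ channel matrix is $\bH=\oH+\tH$, where $\oH$ is deterministic and the $(l,k)$ block of $\tH$ is
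\begin{equation}
\tH_{lk}=\mathbf{U}_{lk}(\mathbf{M}_{lk}\odot\mathbf{W}_{lk})\mathbf{V}_{lk}^H.
\end{equation}
Here $\mathbf{U}_{lk}$ and $\mathbf{V}_{lk}$ are unitary, $\mathbf{M}_{lk}$ has nonnegative entries, and all three are deterministic. The entries of all the $\mathbf{W}_{lk}$ are independent $\mathcal{CN}(0,1)$ variables. With $\tH_k$ denoting the $k$-th block column of $\tH$, the correlation maps are
\begin{equation}
\tilde\eta_k(\bC)=\EE\{\tH_k\bC\tH_k^H\},\qquad \eta_k(\bC)=\EE\{\tH_k^H\bC\tH_k\}.
\end{equation}
We index the links by $p=(l,k)$ and, as in \cite{LGX}, write
\begin{equation}\label{eq:X}
\bX=\begin{pmatrix}\mathbf{0}&\bH\\ \bH^H&\mathbf{0}\end{pmatrix}=\oX+\sum_p\bA_p\bY_p\bA_p^H,\qquad \oX=\EE\{\bX\}.
\end{equation}
The Hermitian matrix $\bY_p$ holds $\mathbf{M}_{lk}\odot\mathbf{W}_{lk}$ in the position of $\tH_{lk}$ and its conjugate transpose in the mirror position. The matrix $\bA_p$ holds $\mathbf{U}_{lk}$ and $\mathbf{V}_{lk}$ in the two matching diagonal blocks. All their other blocks are zero. Thus $\|\bA_p\|=1$, and we may write
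\begin{equation}\label{eq:Y}
[\bY_p]_{ij}=\sigma^p_{ij}Z^p_{ij},\qquad \sigma^p_{ij}=\sigma^p_{ji}\ge0,\qquad 1\le i,j\le n
\end{equation}
where the $Z^p_{ij}=\overline{Z^p_{ji}}$ are centered and jointly Gaussian with $\EE\{Z^p_{ij}Z^q_{rs}\}=\delta_{pq}\delta_{is}\delta_{jr}$. We set $\kappa=n\max_{p,i,j}(\sigma^p_{ij})^2$.

\subsection{Free and Gaussian Models in Operator Form}
\textit{Free model.} The full Fock space $\mathcal{F}$ is the Hilbert space with an orthonormal basis formed by the finite strings of symbols $(p,i,j)$. Let $\Omega$ be the empty string and $\phi(\cdot)=\langle\Omega,\cdot\,\Omega\rangle$. The operator $d^p_{ij}$ deletes the first symbol of a string that begins with $(p,i,j)$, and sends every other string to zero. Its adjoint prefixes this symbol. It is standard \cite{VDN}, \cite[Lecture 7]{NS} that the elements
\begin{equation}
c^p_{ij}=d^p_{ij}+(d^p_{ji})^*
\end{equation}
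with $i\le j$ are $*$-free under $\phi$, have unit variance, and are semicircular for $i=j$ and circular for $i<j$. Replacing $Z^p_{ij}$ by $c^p_{ij}$ in \eqref{eq:X} and \eqref{eq:Y} therefore gives the free deterministic equivalents $\fY_p$, $\fX$ and $\fH$ of \cite{LGX}.

\textit{Gaussian model.} Take instead the space of polynomials in the variables $Z^p_{ij}$, with $\langle f,g\rangle=\EE\{\bar fg\}$, $\Omega=1$ and $d^p_{ij}=\partial/\partial Z^p_{ji}$. Gaussian integration by parts reads $\EE\{Z^p_{ij}h\}=\EE\{d^p_{ij}h\}$. Taking $h=\bar fg$ gives $\langle f,Z^p_{ij}g\rangle=\langle f,d^p_{ij}g\rangle+\langle d^p_{ji}f,g\rangle$. Hence, as a multiplication operator,
\begin{equation}\label{eq:Z}
Z^p_{ij}=d^p_{ij}+(d^p_{ji})^*.
\end{equation}

For any symbols $\alpha$ and $\beta$ we have
\begin{equation}\label{eq:ccr}
d_\alpha\Omega=0,\qquad d_\alpha d_\beta^*=\delta_{\alpha\beta}+\theta\,d_\beta^*d_\alpha
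\end{equation}
with $\theta=0$ in the free model and, by the product rule, $\theta=1$ in the Gaussian model. In either model define $[\ba_p]_{ij}=\sigma^p_{ij}d^p_{ij}$. Then $\ba_p+\ba_p^*$ equals $\fY_p$ or $\bY_p$, respectively. The expectation of a matrix of operators is obtained by applying $\langle\Omega,\cdot\,\Omega\rangle$ to each entry. We denote it by $E$ in the free model and by $\EE$ in the Gaussian model, where it extends the usual expectation. The subscript $\Dn$ means that only the diagonal is kept.

\subsection{Problem Formulation}
Let $\bB_N=\bH\bH^H$ and $\fB_N=\fH\fH^*$. For $z\in\CC\setminus[0,\infty)$, define
\begin{equation}
\mathcal{G}_0(z)=E\{(z\bI-\fB_N)^{-1}\},\qquad
\mathcal{G}_k(z)=\big(E\{(z\bI-\fH^*\fH)^{-1}\}\big)_k,\quad 1\le k\le K
\end{equation}
where $(\cdot)_k$ is the $M_k\times M_k$ diagonal block of user $k$. The Cauchy and Shannon transforms of $\fB_N$ are
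\begin{equation}
G_{\fB_N}(z)=\frac1N\tr\mathcal{G}_0(z),\qquad
\mathcal{V}_{\fB_N}(x)=\frac1N\tr E\{\log(\bI+x^{-1}\fB_N)\},\quad x>0.
\end{equation}
Those of $\bB_N$ are defined in the same way with $\EE$. In particular, $N\mathcal{V}_{\bB_N}(x)$ is the ergodic mutual information at noise power $x$. The problem is to show that the two models agree as $n\to\infty$ with $L$ and $K$ fixed, and to compute the transforms of $\fB_N$.

We also need the notion of asymptotic freeness. Let each of $\bP_1,\dots,\bP_r$ be either a deterministic matrix (type $0$) or a polynomial in one $\bY_p$ with coefficients in $\Dn$ (type $p$), with neighbors of different types. The degrees, the numbers of terms and the norms of all deterministic matrices are bounded in $n$. Asymptotic freeness over $L^\infty[0,1]$ means that for all such choices
\begin{equation}\label{eq:free}
\big\|\EE_{\Dn}\{(\bP_1-\EE_{\Dn}\bP_1)\cdots(\bP_r-\EE_{\Dn}\bP_r)\}\big\|\to0.
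\end{equation}
Freeness of $\mathcal{M}_n$ and the $\fY_p$ over $\Dn$ means that the same expression, formed with $\fY_p$ and $E$, is exactly zero.

\section{Main Results}
Theorems \ref{th:moments}--\ref{th:shannon} correspond to the theorems with the same numbers in \cite{LGX}. The following hypotheses are used only for limits. In the regime of bounded antenna ratios considered in \cite{LGX}, they are Assumptions 1 and 3 of that paper.
\begin{assumption}\label{as:1}
The quantity $\kappa$ is bounded in $n$.
\end{assumption}
\begin{assumption}\label{as:2}
The norm $\|\oH\|$ is bounded in $n$.
\end{assumption}

\subsection{Free Deterministic Equivalent of $\bB_N$}
Let $\psi_p(\bC)=\EE\{\bY_p\bC\bY_p\}$. This matrix is diagonal with $i$-th entry $\sum_j(\sigma^p_{ij})^2[\bC]_{jj}$, so $\|\psi_p(\bC)\|\le\kappa\|\bC\|$. For an integer $m\ge1$, let $\mathcal{P}_m$ be the space of $n$-vectors of polynomials of degree at most $m$, and put $\rho=\sqrt{\kappa(1+m/n)}$.

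\begin{lemma}\label{lm:key}
Let $\bC\in\mathcal{M}_n$. In the free model,
\begin{equation}\label{eq:rule}
\ba_p\bC\ba_q^*=\delta_{pq}\psi_p(\bC).
\end{equation}
In the Gaussian model, the difference of the two sides has norm at most $\kappa m\|\bC\|/n$ on $\mathcal{P}_m$, and $\ba_p$ and $\ba_p^*$ have norm at most $\rho$ on $\mathcal{P}_m$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:key}.
\end{IEEEproof}

Since \eqref{eq:rule} determines all moments of the free model, the lemma leads to the following theorem.

\begin{theorem}\label{th:moments}
For all $\bC_0,\dots,\bC_m\in\mathcal{M}_n$ and all links $p_1,\dots,p_m$,
\begin{equation}\label{eq:moments}
\big\|\EE\{\bC_0\bY_{p_1}\bC_1\cdots\bY_{p_m}\bC_m\}-E\{\bC_0\fY_{p_1}\bC_1\cdots\fY_{p_m}\bC_m\}\big\|
\le\frac{m^2(2\rho)^m}{2n}\prod_{j=0}^m\|\bC_j\|.
\end{equation}
Moreover, $\mathcal{M}_n$ and the $\fY_p$ are free over $\Dn$, and \eqref{eq:free} holds under Assumption \ref{as:1}.
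\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:moments}.
\end{IEEEproof}

\begin{remark}
The limit in \cite[Theorem 1]{LGX} follows from the diagonal part of \eqref{eq:moments}. The proof applies to every variance profile in \eqref{eq:Y}, so it also covers \cite[Theorems 5 and 6]{LGX}. Assumption 2 of \cite{LGX}, by which each $\psi_p$ preserves convergence in $L^\infty[0,1]$, is not needed for \eqref{eq:free}. If it holds, then moments with convergent diagonal coefficients also have limits, because Appendix \ref{ap:moments} computes the free moments by sums, products and the maps $\psi_p$.
\end{remark}

\begin{corollary}\label{co:equiv}
Under Assumptions \ref{as:1} and \ref{as:2}, for each $z\in\CC\setminus[0,\infty)$ and $x>0$,
\begin{equation}
\big\|\EE\{(z\bI-\bB_N)^{-1}\}-\mathcal{G}_0(z)\big\|\to0,\qquad
\mathcal{V}_{\bB_N}(x)-\mathcal{V}_{\fB_N}(x)\to0.
\end{equation}
In particular, $G_{\bB_N}(z)-G_{\fB_N}(z)\to0$.
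\end{corollary}
\begin{IEEEproof}
See Appendix \ref{ap:equiv}.
\end{IEEEproof}

\subsection{Deterministic Equivalent of $G_{\bB_N}(z)$}
Let $w$ be the square root of $z$ with $\Im(w)>0$. We call a tuple $(\bG_0,\bG_1,\dots,\bG_K)$ of square matrices of sizes $N,M_1,\dots,M_K$ \emph{admissible} if $\Im(w\bG_k)\preceq0$ for $0\le k\le K$. The zero tuple is an example.

\begin{theorem}\label{th:cauchy}
For each $z\in\CC\setminus[0,\infty)$, the tuple $(\mathcal{G}_0(z),\dots,\mathcal{G}_K(z))$ is the only admissible solution of
\begin{align}
\tPhi&=\bI_N-\sum_{k=1}^K\tilde\eta_k(\bG_k)\label{eq:s1}\\
\bPhi&=\bI_M-\diag\big(\eta_1(\bG_0),\dots,\eta_K(\bG_0)\big)\label{eq:s2}\\
\bG_0&=\big(z\tPhi-\oH\bPhi^{-1}\oH{}^H\big)^{-1}\label{eq:s3}\\
\bG_k&=\Big(\big(z\bPhi-\oH{}^H\tPhi^{-1}\oH\big)^{-1}\Big)_k,\qquad 1\le k\le K.\label{eq:s4}
\end{align}
From every admissible initial tuple, the iteration of \eqref{eq:s1}--\eqref{eq:s4} is well defined and converges to this solution. If $\Im(z)>0$, then $\Im(\mathcal{G}_0(z))\prec0$.
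\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:cauchy}.
\end{IEEEproof}

\begin{remark}
The admissible tuples contain the class $\Im(w\bG_k)\prec0$ in which uniqueness is proved in \cite[Appendix C]{LGX}. The statement of \cite[Theorem 2]{LGX} mentions only $\Im(\bG_0)\prec0$. It has to be read with the condition used in its proof, since otherwise uniqueness fails, as Section IV-A shows.
\end{remark}

\subsection{Deterministic Equivalent of $\mathcal{V}_{\bB_N}(x)$}
\begin{theorem}\label{th:shannon}
Let $x>0$, and let $\bG_k$, $\tPhi$ and $\bPhi$ be given by Theorem \ref{th:cauchy} at $z=-x$. Then
\begin{align}
N\mathcal{V}_{\fB_N}(x)
&=\log\det\big(\tPhi+x^{-1}\oH\bPhi^{-1}\oH{}^H\big)+\log\det\bPhi-x\sum_{k=1}^K\tr\big(\eta_k(\bG_0)\bG_k\big)\label{eq:v1}\\
&=\log\det\big(\bPhi+x^{-1}\oH{}^H\tPhi^{-1}\oH\big)+\log\det\tPhi-x\sum_{k=1}^K\tr\big(\tilde\eta_k(\bG_k)\bG_0\big).\label{eq:v2}
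\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{ap:shannon}.
\end{IEEEproof}

\begin{remark}
These are the formulas of \cite[Theorem 3]{LGX}, with the factor $N$ that the normalized Shannon transform requires. Their application to the optimization of input covariance matrices \cite[Theorem 4]{LGX} is not revisited here.
\end{remark}

\section{Examples}
The two calculations in this section are not used in the proofs.

\subsection{The Class of Solutions}
Let $N=M=1$, $\oH=\mathbf{M}_{11}=1$ and $z=(-1+2\iu)/10$. The choice $\bG_0=\bG_1=2-\iu$ gives $\tPhi=\bPhi=-1+\iu$ and $z\bPhi-\bPhi^{-1}=(2+\iu)/5$. It therefore solves \eqref{eq:s1}--\eqref{eq:s4} and lies in the lower half plane. However, $z\bG_0=\iu/2$, whereas $\Im(z\mathcal{G}_0(z))\le0$ because $\fB_N\succeq0$. So there are two solutions in the lower half plane. Dividing $\bH$ by $\sqrt2$, halving $z$ and doubling the $\bG_k$ gives the same example under the power normalization of \cite{LGX}.

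\subsection{The Size of the Error}
The proof of \cite[Theorem 6]{LGX}, although not its statement, asserts an error of order $n^{-2}$ for general variance profiles. This order cannot replace $n^{-1}$ in \eqref{eq:moments} at that level of generality. Let $n\equiv1\pmod4$ be prime, let $\chi$ be the Legendre symbol modulo $n$, and let $[\mathbf{F}]_{jk}=n^{-1/2}e^{2\pi\iu jk/n}$. Give the independent matrices $\bY_1$ and $\bY_2$ the variances $(1+\chi(i-j))/n$. Expanding the trace and using the quadratic Gauss sum, we find
\begin{equation*}
\frac1n\EE\big\{\tr\big((\bY_1\mathbf{F}^H\bY_2\mathbf{F})^2\big)\big\}
=\frac1{n^3}\sum_{u,v=0}^{n-1}(1+\chi(u))(1+\chi(v))e^{2\pi\iu uv/n}
=\frac{n+(n-1)\sqrt n}{n^3}.
\end{equation*}
The corresponding free moment is zero, so the error is at least of order $n^{-3/2}$.

\section{Conclusion}
We have derived the deterministic equivalent of \cite{LGX} from the identity \eqref{eq:rule}, which is exact for the free model and approximate for the channel. Shortening products with it compares the two models, with an explicit bound in operator norm. Eliminating the levels of Fock space with it produces the fixed point iteration together with its limit, from which the Shannon transform follows.

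\appendices

\section{Proof of Lemma \ref{lm:key}}\label{ap:key}
By \eqref{eq:ccr}, $\ba_p\bC\ba_q^*=\delta_{pq}\psi_p(\bC)+\theta\mathbf{R}$, where
\begin{equation*}
[\mathbf{R}]_{ir}=\sum_{j,s}\sigma^p_{ij}\sigma^q_{rs}[\bC]_{js}\,(d^q_{rs})^*d^p_{ij}.
\end{equation*}
For $\theta=0$ this is \eqref{eq:rule}.

Consider the Gaussian model. By \eqref{eq:Z}, the operator $\sum_\alpha d_\alpha^*d_\alpha$ multiplies each monomial by its degree and adds terms of lower degree. On the polynomials of degree at most $m$ it is thus selfadjoint with eigenvalues in $\{0,\dots,m\}$. Hence $\sum_\alpha\|d_\alpha h\|^2\le m\|h\|^2$ for every such polynomial $h$. For $f,g\in\mathcal{P}_m$, we bound the sum over $j,s$ using $\|\bC\|$ and apply the Cauchy--Schwarz inequality in $i,r$:
\begin{align*}
|\langle f,\mathbf{R}g\rangle|
&=\Big|\sum_{i,r}\sum_{j,s}[\bC]_{js}\big\langle\sigma^q_{rs}d^q_{rs}f_i,\ \sigma^p_{ij}d^p_{ij}g_r\big\rangle\Big|\\
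&\le\frac{\kappa}{n}\|\bC\|\Big(\sum_{i,r,s}\|d^q_{rs}f_i\|^2\Big)^{1/2}\Big(\sum_{i,r,j}\|d^p_{ij}g_r\|^2\Big)^{1/2}
\le\frac{\kappa m}{n}\|\bC\|\,\|f\|\,\|g\|.
\end{align*}
Since $\mathbf{R}$ maps $\mathcal{P}_m$ into itself, this is the first bound. With $\bC=\bI$ it gives $\|\ba_p^*f\|^2=\langle f,\ba_p\ba_p^*f\rangle\le\rho^2\|f\|^2$. Finally, $\|\ba_pf\|^2=\langle f,\ba_p^*\ba_pf\rangle\le\rho\|f\|\,\|\ba_pf\|$.

\section{Proof of Theorem \ref{th:moments}}\label{ap:moments}
A \emph{word} is a product of letters $\ba_p$ and $\ba_q^*$ with deterministic matrix coefficients between them and at both ends. It is \emph{reduced} if it contains no segment $\ba_p\bC\ba_q^*$. In a reduced word with at least one letter, the first letter is some $\ba_q^*$ or the last is some $\ba_p$. Its expectation is therefore zero in both models, by $d_\alpha\Omega=0$.

\textit{Moments.} Substituting $\ba_p+\ba_p^*$ expands each product in \eqref{eq:moments} into the same $2^m$ words. Apply \eqref{eq:rule} to such a word until it is zero or reduced, which takes at most $m/2$ steps. The result has the same expectation in both models, and the free expectation has not changed.

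Define the weight of a word with $j$ letters as $\rho^j$ times the product of the norms of its coefficients. A step does not increase the weight, since $\|\psi_p(\bC)\|\le\rho^2\|\bC\|$. In the Gaussian model, all vectors that arise when the word acts on a constant vector lie in $\mathcal{P}_m$. By Lemma \ref{lm:key} and $\kappa\le\rho^2$, a step therefore changes the Gaussian expectation in norm by at most $m/n$ times the weight. Summing over the steps and the words gives \eqref{eq:moments}.

\textit{Freeness.} Work in the free model. By \eqref{eq:rule}, a factor of type $p$ is a diagonal matrix plus a sum of reduced words in $\ba_p,\ba_p^*$, each with diagonal coefficients and at least one letter. Centering removes the diagonal matrix. A centered factor of type $0$ is a matrix with zero diagonal. Expand an alternating product of centered factors accordingly.

If a term contains a segment $\ba_p\bC\ba_q^*$, its two letters come from different factors. Either these factors are neighbors, so that $p\ne q$, or one factor of type $0$ separates them, so that $\bC$ has zero diagonal. In both cases the term vanishes by \eqref{eq:rule}. Every other term is a reduced word with at least one letter, or a single matrix with zero diagonal. Thus $E_{\Dn}$ of the product is zero.

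Under Assumption \ref{as:1}, the moments involved in \eqref{eq:free} are bounded by Lemma \ref{lm:key}. By \eqref{eq:moments}, replacing first the centering matrices and then the $\bY_p$ by their free counterparts changes the expression by $O(1/n)$. This proves \eqref{eq:free}.

\section{Proof of Corollary \ref{co:equiv}}\label{ap:equiv}
This is the usual method of moments. In the free model $\|\ba_p\|^2=\|\psi_p(\bI)\|\le\kappa$, so $\|\fX\|\le b$ for some $b>0$ independent of $n$. By \eqref{eq:X} and \eqref{eq:moments}, $\|\EE\{P(\bX)\}-E\{P(\fX)\}\|\to0$ for every polynomial $P$.

Let $f:\mathbb{R}\to\mathbb{R}$ be continuous with polynomial growth, and let $\epsilon>0$. Choose a real polynomial $P$ with $|f-P|\le\epsilon$ on $[-3b,3b]$. For every sufficiently large $j$, we have $|f(\lambda)-P(\lambda)|\le\epsilon+(\lambda/2b)^{2j}$ on all of $\mathbb{R}$. As expectations preserve the semidefinite order,
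\begin{equation*}
\|\EE\{(f-P)(\bX)\}\|\le\epsilon+\|\EE\{(\bX/2b)^{2j}\}\|\le\epsilon+4^{-j}+o(1),\qquad
\|E\{(f-P)(\fX)\}\|\le\epsilon.
\end{equation*}
Letting $n\to\infty$, then $j\to\infty$ and $\epsilon\to0$, we obtain $\|\EE\{f(\bX)\}-E\{f(\fX)\}\|\to0$. Apply this to the real and imaginary parts of $(z-\lambda^2)^{-1}$ and to $\log(1+\lambda^2/x)$, and take the upper left $N\times N$ block.

\section{Proof of Theorem \ref{th:cauchy}}\label{ap:cauchy}
Work in the free model and put $\ba=\sum_p\bA_p\ba_p\bA_p^H$, so that $\fX=\oX+\ba+\ba^*$. Let $\bC\in\mathcal{M}_n$ have diagonal blocks $\bC_0,\dots,\bC_K$ of sizes $N,M_1,\dots,M_K$. By \eqref{eq:rule},
\begin{equation}\label{eq:eta}
\ba\bC\ba^*=\eta(\bC):=\EE\{(\bX-\oX)\bC(\bX-\oX)\}
=\diag\Big(\sum_{k=1}^K\tilde\eta_k(\bC_k),\ \eta_1(\bC_0),\dots,\eta_K(\bC_0)\Big).
\end{equation}
The last equality holds because the $\tH_k$ are independent and circularly symmetric. Note that $\Im(\bC)\preceq0$ implies $\Im(\eta(\bC))\preceq0$. Put $y=\Im(w)$. Any square matrix $\bT$ with $\Im(\bT)\succeq y\bI$ satisfies $|\langle v,\bT v\rangle|\ge y\|v\|^2$. It is therefore invertible, with $\|\bT^{-1}\|\le1/y$ and $\Im(\bT^{-1})=-\bT^{-1}\Im(\bT)(\bT^{-1})^H\preceq0$.

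\textit{The iteration.} Given an admissible tuple, define
\begin{equation}\label{eq:iter}
\bS_0=w\diag(\bG_0,\dots,\bG_K),\qquad \bS_{t+1}=\big(w\bI-\oX-\eta(\bS_t)\big)^{-1}.
\end{equation}
By induction, the inverses exist and $\Im(\bS_t)\preceq0$. If the diagonal blocks of $\bS_t$ are written as $w\bG_k$, then
\begin{equation}\label{eq:block}
w\bI-\oX-\eta(\bS_t)=\begin{pmatrix}w\tPhi&-\oH\\-\oH{}^H&w\bPhi\end{pmatrix}
\end{equation}
with $\tPhi$ and $\bPhi$ as in \eqref{eq:s1} and \eqref{eq:s2}. Both diagonal blocks have imaginary part at least $y\bI$ and are thus invertible. By block inversion, the diagonal blocks of $\bS_{t+1}$ are $w$ times the right sides of \eqref{eq:s3} and \eqref{eq:s4}. So \eqref{eq:iter} carries out the iteration in the theorem.

Let $\bS=E\{(w\bI-\fX)^{-1}\}$. The inverse exists because $\fX$ is bounded and selfadjoint. Since it equals $(w\bI+\fX)(z\bI-\fX^2)^{-1}$, the diagonal blocks of $\bS$ are $w\mathcal{G}_k(z)$. We now show that $\bS_t\to\bS$.

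\textit{Truncation.} Write $\CC^n\otimes\mathcal{F}=\bigoplus_{j\ge0}\mathcal{K}_j$ according to the length of the strings. Each $\mathcal{K}_j$ is finite dimensional, and $\mathcal{K}_0=\CC^n$. The operator $w\bI-\fX$ is block tridiagonal, with $\mathbf{D}=w\bI-\oX$ on the diagonal, $-\ba$ above it and $-\ba^*$ below it. For $t\ge1$, keep the levels $0,\dots,t-1$ and subtract $\eta(\bS_0)$ from the last diagonal block:
\begin{equation*}
\bT_t=\begin{pmatrix}
\mathbf{D}&-\ba&&\\
-\ba^*&\ddots&\ddots&\\
&\ddots&\mathbf{D}&-\ba\\
&&-\ba^*&\mathbf{D}-\eta(\bS_0)
\end{pmatrix}.
\end{equation*}
Then $\Im(\bT_t)\succeq y\bI$, so $\|\bT_t^{-1}\|\le1/y$. The last diagonal block is $\bS_1^{-1}$. Taking its Schur complement turns the preceding diagonal block into $\mathbf{D}-\ba\bS_1\ba^*$, which is $\bS_2^{-1}$ by \eqref{eq:eta}. Continuing up to level $0$, we see that the upper left block of $\bT_t^{-1}$ is $\bS_t$.

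Fix $\xi\in\mathcal{K}_0$ and let $(u_0,u_1,\dots)=(w\bI-\fX)^{-1}\xi$, so that $u_0=\bS\xi$. The first $t$ rows of the equation $(w\bI-\fX)u=\xi$ read
\begin{equation*}
\bT_t(u_0,\dots,u_{t-1})=(\xi,0,\dots,0)+\big(0,\dots,0,\ \ba u_t-\eta(\bS_0)u_{t-1}\big).
\end{equation*}
Applying $\bT_t^{-1}$ and taking the component in $\mathcal{K}_0$, we obtain
\begin{equation}
\|\bS\xi-\bS_t\xi\|\le y^{-1}\big(\|\ba\|\,\|u_t\|+\|\eta(\bS_0)\|\,\|u_{t-1}\|\big).
\end{equation}
The right side tends to zero because $\sum_j\|u_j\|^2<\infty$. Hence $\bS_t\to\bS$.

\textit{Consequences.} Passing to the limit in \eqref{eq:iter} gives $\Im(\bS)\preceq0$ and
\begin{equation}\label{eq:dyson}
\bS^{-1}=w\bI-\oX-\eta(\bS).
\end{equation}
Thus $(\mathcal{G}_k(z))_k$ is an admissible solution. Any admissible solution, taken as the initial tuple, is left unchanged by the iteration, and so equals the limit $(\mathcal{G}_k(z))_k$. Finally, for $\Im(z)>0$ the function $\Im((z-\lambda)^{-1})$ has a negative maximum on the compact spectrum of $\fB_N$. This gives $\Im(\mathcal{G}_0(z))\prec0$.

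\section{Proof of Theorem \ref{th:shannon}}\label{ap:shannon}
We use the familiar fact that expressions of this kind are stationary at the fixed point; see \cite{HLN,DHLLN}. Let $w=\iu\sqrt x$ and let $\bS$ be as in Appendix \ref{ap:cauchy}. As the expectation of a resolvent, $\bS$ is smooth in $x$, and $w\bS\to\bI$ as $x\to\infty$. Since $\mathcal{G}_k(-x)\preceq0$, we have $\tPhi\succeq\bI$ and $\bPhi\succeq\bI$, so the determinants in the theorem are positive. Cyclicity of the trace gives
\begin{equation}\label{eq:sym}
\tr(\bC_1\eta(\bC_2))=\tr(\eta(\bC_1)\bC_2),\qquad \tr(\bG_0\tilde\eta_k(\bG_k))=\tr(\eta_k(\bG_0)\bG_k)
\end{equation}
for $\bC_1,\bC_2\in\mathcal{M}_n$. By \eqref{eq:dyson}, $\bS^{-1}$ has the block form \eqref{eq:block}. The two Schur formulas for its determinant, together with \eqref{eq:eta} and \eqref{eq:sym}, show that the right sides of \eqref{eq:v1} and \eqref{eq:v2} both equal
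\begin{equation*}
\Psi(x)=\log\det(w^{-1}\bS^{-1})+\tfrac12\tr(\bS\eta(\bS)).
\end{equation*}
We differentiate in $x$, using \eqref{eq:dyson}, \eqref{eq:sym} and $w'=-1/(2w)$. The terms containing $\bS'$ cancel:
\begin{align}
\Psi'(x)&=-\frac{nw'}{w}+\tr\big(\bS(w'\bI-\eta(\bS'))\big)+\tr(\bS\eta(\bS'))\nonumber\\
&=-\frac12\Big(\tr\bG_0+\frac Nx\Big)-\frac12\Big(\sum_{k=1}^K\tr\bG_k+\frac Mx\Big).\label{eq:der}
\end{align}
The two brackets are equal. Indeed, with $\bJ=\diag(\bI_N,-\bI_M)$, equations \eqref{eq:block} and \eqref{eq:sym} give
\begin{equation*}
N-M=\tfrac12\tr\big(\bS(\bJ\bS^{-1}+\bS^{-1}\bJ)\big)=\tr\big(\bS\diag(w\tPhi,-w\bPhi)\big)=-x\Big(\tr\bG_0-\sum_{k=1}^K\tr\bG_k\Big).
\end{equation*}
So \eqref{eq:der} becomes $\Psi'(x)=-\tr\mathcal{G}_0(-x)-N/x$, which is the derivative of $N\mathcal{V}_{\fB_N}(x)$. Both functions tend to zero as $x\to\infty$, and hence they coincide.

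\end{document}
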